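\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}

\title[Partial convexity and the special Lagrangian equation]{Partial convexity and geometric regularity for the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a viscosity solution of the three-dimensional special Lagrangian equation with subcritical phase $\Theta$. We show that its gradient graph is analytic and area-minimizing if, for a single direction $e$, the derivative $u_e$ exists and $u_{ee}\ge b>\tan\Theta$. Nothing is assumed in the other directions. If $u_e$ is $C^{1/3+}$ along the lines parallel to $e$, then $u$ is analytic. The latter statement extends to all dimensions and subcritical phases, with a sharp convexity threshold. For arbitrary semi-convex solutions in dimension three, we compute exactly the failure of the gradient graph to be special Lagrangian, in terms of the jump of the gradient and the Gauss curvature of the jump set.
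\end{abstract}

\maketitle

\section{Introduction}

This paper concerns continuous viscosity solutions of the special Lagrangian equation
\begin{equation}\label{eq:sl}
F(D^2u)=\Theta,\qquad F(M):=\sum_i\arctan\lambda_i(M),
\end{equation}
in $\R^n$, $n\ge3$. We use the letter $F$ for symmetric matrices of any size. Regard the gradient graph as the set of points $\zeta=x+iDu(x)\in\mathbb C^n$, and write $\dd\zeta=\dd\zeta_1\wedge\dots\wedge\dd\zeta_n$. For a smooth solution, $\operatorname{Im}(e^{-i\Theta}\dd\zeta)$ vanishes on the graph and $\operatorname{Re}(e^{-i\Theta}\dd\zeta)$ calibrates it, so the graph minimizes area \cite{HL}.

When $|\Theta|\ge(n-2)\pi/2$, all viscosity solutions are analytic \cite{CNS,Y06,WY14}. We therefore assume throughout that $\Theta$ is \emph{subcritical}, that is, $|\Theta|<(n-2)\pi/2$. In this range there are singular $C^{1,1/3}$ solutions with analytic gradient graphs, due to Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WY13}. There are also Lipschitz solutions whose gradient jumps and whose graph is not minimal, due to Mooney--Savin \cite{MSa} and Mooney--Shankar \cite{MSh}. These examples raise two questions.

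\begin{problem}[\cite{WY13}]\label{pr:WY}
Must a viscosity solution of class $C^{1,\alpha}$, $\alpha>1/3$, be smooth, at least if $n=3$?
\end{problem}

\begin{problem}[\cite{Fan}]\label{pr:geo}
Which viscosity solutions have a smooth area-minimizing gradient graph?
\end{problem}

The closest earlier result is due to Fan \cite[Theorem 1.4]{Fan}. In dimension three, a semi-convex $W^{2,1}$ solution has a smooth area-minimizing gradient graph, and it is itself smooth if it belongs to $C^{1,\alpha}$ with $\alpha>1/3$. Fan also treats higher dimensions, under stronger Sobolev hypotheses and, for $n\ge5$, a quantitative lower bound on $D^2u$. Some additional hypothesis is needed for $n\ge5$, because of the cone of Bhattacharya--Orriols--Skorobogatova \cite{BOS}.

Fan's hypotheses involve the whole Hessian. Our main result uses only the restrictions of $u$ to one family of parallel lines. Semi-convexity and $W^{2,1}$ regularity become conclusions.

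\begin{theorem}\label{thm:3D}
Let $u$ be a viscosity solution of \eqref{eq:sl} on $B_1\subset\R^3$. Suppose that $u-bx_3^2/2$ is convex in $x_3$ for some $b>\tan\Theta$, and that $\partial u/\partial x_3$ exists at every point. Then $u$ is $C^1$, locally semi-convex and locally $W^{2,1}$, and its gradient graph is a real analytic area-minimizing Lagrangian submanifold.

If moreover $\partial u/\partial x_3$ is $C^\alpha$ in $x_3$ for some $\alpha>1/3$, uniformly in $(x_1,x_2)$, then $u$ is real analytic.
\end{theorem}

The second assertion holds in every dimension. Write $x=(\xi,t)\in\R^{n-k}\times\R^k$ with $1\le k\le n$. For a symmetric $k\times k$ matrix $B$, consider the condition
\begin{equation}\label{eq:pc}
u(\xi,t)-\tfrac12Bt\cdot t\ \text{ is convex in }t,\qquad F(B)>\Theta+(n-k-2)\frac\pi2 .
\end{equation}

\begin{theorem}\label{thm:nD}
Let $u$ be a viscosity solution of \eqref{eq:sl} on $B_1\subset\R^n$ satisfying \eqref{eq:pc}. If the functions $u(\xi,\cdot)$ are uniformly $C^{1,\alpha}$ for some $\alpha>1/3$, then $u$ is real analytic.
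\end{theorem}

For example, convexity in two of three variables is enough at every subcritical phase, and convexity in $n-2$ variables is enough if $\Theta<0$. For $k=n$ and scalar $B$, condition \eqref{eq:pc} is the Hessian bound of Ogden--Yuan \cite{OY}.

\begin{remark}
Both numerical thresholds are sharp. If $k\le n-2$ and the inequality in \eqref{eq:pc} is strictly reversed, there is a singular solution with $B\le D^2_tu\le CI$. In particular, the second assertion of Theorem \ref{thm:3D} fails for every $b<\tan\Theta$, even with $\alpha=1$. It also fails for $\alpha=1/3$, however large $b$ is. See Proposition \ref{prop:sharp}. The example of \cite{MSa}, after a change of sign, shows that the existence of $\partial u/\partial x_3$ cannot be dropped.
\end{remark}

\begin{remark}
Semi-convexity alone does not imply the hypotheses of Theorem \ref{thm:3D}. However, every solution covered by \cite[Theorem 1.4]{Fan} satisfies them near each of its singular points, in suitable coordinates (Proposition \ref{prop:converse}).
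\end{remark}

Our last result keeps semi-convexity, with an arbitrary constant, and drops every other hypothesis. Let $u$ be semi-convex on $B_1\subset\R^3$. The graph $\Gamma$ of its subdifferential is an oriented Lipschitz submanifold. Let $J$ be the set where $u$ is not differentiable, and let $L(x)=\operatorname{diam}\partial u(x)$. By Alberti's theorem \cite{Al}, countably many $C^2$ surfaces cover $\HH^2$-almost all of $J$. Their Gauss curvatures define a function $K$ at $\HH^2$-almost every point of $J$.

\begin{theorem}\label{thm:defect}
Let $u$ be any semi-convex viscosity solution of \eqref{eq:sl} on $B_1\subset\R^3$. Then $K\le0$ almost everywhere on $J$, and for every Borel set $E\Subset B_1$,
\begin{equation}\label{eq:defect}
\int_{\Gamma\cap(E\times\R^3)}\operatorname{Im}(e^{-i\Theta}\dd\zeta)=\frac{\cos\Theta}{6}\int_{J\cap E}K\,L^3\,\dd\HH^2 .
\end{equation}
If $K=0$ almost everywhere on $J$, then $\Gamma$ is smooth and area-minimizing.
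\end{theorem}

A semi-convex $W^{2,1}$ function has $\HH^2(J)=0$, so Fan's geometric regularity theorem is a case in which the right side of \eqref{eq:defect} vanishes.

We do not settle Problem \ref{pr:WY} in dimension three without a convexity hypothesis. The case of equality in \eqref{eq:pc} is also left open.

Let us describe the proofs. We perform the Lewy--Yuan rotation \cite{Y02} in the $t$-variables only, through a Legendre transform as in Chen--Shankar--Yuan \cite{CSY}. Partial rotations of smooth graphs appear in \cite{WY13,MSh}, and partial Legendre transforms of subsolutions in \cite{DR}. As in \cite{OY}, the convexity threshold is chosen so that the new phase is supercritical. The new potential $w(\xi,y)$ is a subsolution of a concave equation. The difficulty is that it is known to be a supersolution only against test functions that are strictly convex in $y$. This is a constrained problem of the kind studied in \cite{MSa}. Unlike the rotated potential in \cite{Fan}, $w$ is not known to be $C^{1,1}$, so it would not be enough to verify the equation almost everywhere.

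For Theorem \ref{thm:3D} we replace convexity in $y$ by a finite difference constraint and approximate $w$ by $C^{1,1}$ envelopes. Along a vertical lattice, the Hessian of an envelope either solves the equation or moves on a chord between two matrices that do. Differentiability of $u$ in $x_3$ makes the lattice intervals of the second kind short. The divergence structure of the equation then bounds the total error by the square of their maximal length.

For Theorem \ref{thm:nD} we mollify $w$ in $y$ at scale $h$. This costs $h^2$ and gains convexity of order $h^{1/\alpha-1}$, and the gain wins exactly when $\alpha>1/3$. The return from $w$ to $u$ follows Bhattacharya--Shankar \cite{BS}. Theorem \ref{thm:defect} is proved by locating the defect on vertical segments and showing that it is a quadratic function on each segment, vanishing at both ends.

\bigskip
\noindent{\bf Organization.} Section \ref{sec:pre} sets up the partial rotation. Section \ref{sec:min} contains the main approximation argument and the proof of Theorem \ref{thm:defect}. Theorems \ref{thm:3D} and \ref{thm:nD} are proved in Section \ref{sec:proofs}, and Section \ref{sec:sharp} discusses their hypotheses.

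\section{Preliminaries}\label{sec:pre}

\subsection{The partial Lewy--Yuan rotation}
Let $u$ be a viscosity solution satisfying \eqref{eq:pc}. The convexity hypothesis of Theorem \ref{thm:3D} is the case $n=3$, $k=1$. Put
\[
g=u-\tfrac12Bt\cdot t,\qquad \bar\Theta=k\frac\pi2+F(B)-\Theta .
\]
After replacing $B$ by $B-\delta I$ for a suitable $\delta>0$, we may assume that $g$ is uniformly convex in $t$ and that
\[
(n-2)\frac\pi2<\bar\Theta<n\frac\pi2 .
\]
We also take $B=\operatorname{diag}(\tan\beta_1,\dots,\tan\beta_k)$ with $|\beta_j|<\pi/2$.

The problem is local. We translate a given point to the origin and work in a cylinder $\mathcal C=\{|\xi|<R,\ |t|<R\}$ whose closure lies in the domain. For $z=(\xi,y)$ with $|\xi|<R$ and $y\in\R^k$, set
\[
w(\xi,y)=\max_{|t|\le R}\big(y\cdot t-g(\xi,t)\big).
\]
The maximizer $T(z)=D_yw(z)$ is unique, both $w$ and $T$ are continuous, and
\begin{equation}\label{eq:dual}
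0\le D_y^2w\le CI,\qquad g(\xi,t)=\max_y\big(y\cdot t-w(\xi,y)\big)\quad\text{in }\mathcal C .
\end{equation}
The open set $\Omega=\{|T|<R\}$ consists of the pairs $(\xi,y)$ such that $y\in\partial_tg(\xi,t)$ for some $(\xi,t)\in\mathcal C$. In that case $t=T(\xi,y)$.

Let $\hat B=0\oplus B$ and $\Lambda=(I+\hat B^2)^{1/2}$. Define
\[
V(z)=w(\Lambda z)+\tfrac12\hat Bz\cdot z,\qquad G(N)=F(\Lambda N\Lambda+\hat B).
\]
The equation $G(D^2w)=\bar\Theta$ is then the same as $F(D^2V)=\bar\Theta$.

Suppose for a moment that $g$ is any smooth function with $D_t^2g>0$. At corresponding points, $y=D_tg$ and $D_\xi w=-D_\xi g$. Since
\[
ie^{i\beta_j}\,\overline{t_j+i(y_j+t_j\tan\beta_j)}=y_j\cos\beta_j+i(t_j\sec\beta_j+y_j\sin\beta_j),
\]
the isometry
\begin{equation}\label{eq:iso}
(\zeta',\zeta''_1,\dots,\zeta''_k)\longmapsto\big(\overline{\zeta'},\,ie^{i\beta_1}\overline{\zeta''_1},\dots,ie^{i\beta_k}\overline{\zeta''_k}\big)
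\end{equation}
takes the gradient graph of $g+\frac12Bt\cdot t$ to that of $V$. It follows that
\begin{equation}\label{eq:phase}
F(D^2g+\hat B)+G(D^2w)=k\frac\pi2+F(B)=\Theta+\bar\Theta .
\end{equation}
Indeed, \eqref{eq:iso} gives this identity modulo $\pi$. The matrices with positive definite $t$-block form a connected set, and the constant is found by taking $D^2g=0\oplus\lambda I$ with $\lambda\to\infty$.

We return to the viscosity solution $u$. The next lemma is the partial version of the touching argument in \cite{CSY}.

\begin{lemma}\label{lem:touch}
Let $\varphi$ be $C^2$ near $z_0\in\Omega$.
\begin{enumerate}
\item If $\varphi$ touches $w$ from above at $z_0$, then $G(D^2\varphi(z_0))\ge\bar\Theta$.
\item If $\varphi$ touches $w$ from below at $z_0$ and $D_y^2\varphi(z_0)>0$, then $G(D^2\varphi(z_0))\le\bar\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a small perturbation, we may assume in both cases that $\varphi$ is a quadratic polynomial with $D_y^2\varphi>0$. Let $z_0=(\xi_0,y_0)$ and $t_0=T(z_0)=D_y\varphi(z_0)$. Consider the quadratic polynomial $\psi(\xi,t)=\max_y(y\cdot t-\varphi(\xi,y))$. It equals $g$ at $(\xi_0,t_0)$, and for $(\xi,t)$ near this point its maximizer is near $y_0$.

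In case (1), \eqref{eq:dual} therefore gives $g\ge\psi$ near $(\xi_0,t_0)$. In case (2), the concave function $y\mapsto y\cdot t_0-w(\xi_0,y)$ has a strict maximum at $y_0$. So the maximizers in \eqref{eq:dual} also stay near $y_0$, and $g\le\psi$ near $(\xi_0,t_0)$. Now apply the equation for $u$ and the identity \eqref{eq:phase} for the pair $\psi,\varphi$.
\end{proof}

\subsection{Subsolutions at a supercritical phase}
Let $\K=\{N:G(N)\ge\bar\Theta\}$. This set is convex by \cite[Lemma 2.1]{Y06}. It is stable under addition of nonnegative matrices, and its interior is $\{G>\bar\Theta\}$. Moreover $N\ge-C_0I$ on $\K$, because each angle of $\Lambda N\Lambda+\hat B$ is at least $\bar\Theta-(n-1)\pi/2>-\pi/2$.

By a \emph{$\K$-subsolution} we mean a continuous viscosity solution of $G(D^2v)\ge\bar\Theta$. Thus $w$ is a $\K$-subsolution in $\Omega$. For any $\K$-subsolution $v$, the function $v+C_0|z|^2/2$ is convex. The absolutely continuous part of $D^2v$ lies in $\K$ almost everywhere and the singular part is nonnegative. Hence the mollifications of $v$ have Hessians in $\K$. It follows that averages of translates of $\K$-subsolutions are $\K$-subsolutions. So are locally uniform limits and locally bounded suprema.

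We use the following known theorem, which follows from the interior estimates of Wang--Yuan \cite{WY14} and the solvability of the Dirichlet problem \cite{CNS}.

\begin{theorem}\label{thm:super}
If $(n-2)\pi/2\le\bar\Theta<n\pi/2$, then every continuous viscosity solution of $F(D^2V)=\bar\Theta$ is real analytic.
\end{theorem}

\section{Minimality of the gradient graph}\label{sec:min}

Throughout this section $n=3$.

\subsection{Solutions that are convex in one direction}

\begin{proposition}\label{prop:main}
Let $k=1$, and suppose that $w$ is strictly convex in $y$ on $\Omega$. Then $G(D^2w)=\bar\Theta$ in $\Omega$ in the viscosity sense.
\end{proposition}

Suppose not. Then, after a translation, there are a ball $\overline{B_{2r}}\subset\Omega$, a quadratic polynomial $q$ and $\kappa>0$ such that
\begin{equation}\label{eq:q}
G(D^2q)>\bar\Theta,\qquad q(0)=w(0),\qquad w-q\ge\kappa|z|^2\quad\text{in }B_{2r}.
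\end{equation}
Write $\delta_h^2v(z)=v(z+he_3)+v(z-he_3)-2v(z)$. Below, $C$ and $c$ denote positive constants independent of $h$.

\begin{lemma}\label{lem:env}
For small $h>0$ there are $\K$-subsolutions $W_h\in C^{1,1}(\R^3)$ such that:
\begin{enumerate}
\item $0\le\delta_h^2W_h\le Ch^2$;
\item $W_h\to w$ uniformly on $\overline{B_r}$ as $h\to0$;
\item $D^2W_h\in\partial\K$ almost everywhere in $B_{r/2}\cap\{\delta_h^2W_h>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first extend $w$. Let $Q=A(|z|^2-2r^2)$, with $A$ so large that $D^2Q\in\K$, that $Q\le w-1$ on $\overline{B_r}$, and that $Q\ge w+1$ on $B_{2r}\setminus B_{3r/2}$. Let $\chi$ be a smooth even probability density supported in $[-1,1]$, and put
\[
\hat w=\int\max(w,Q+s)\chi(s)\,\dd s\quad\text{in }B_{2r},\qquad \hat w=Q\quad\text{elsewhere}.
\]
This is a $\K$-subsolution on $\R^3$, convex in $y$, and equal to $w$ on $\overline{B_r}$. In $B_{2r}$ it is a smooth function of $w$ and $Q$, so $\hat w_{yy}\le C$ by \eqref{eq:dual}.

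Fix a smooth function $\omega$ that is positive in $B_r$ and zero elsewhere. Let $\hat w_h$ be the mollification of $\hat w$ by a radial kernel at scale $h$, and set
\[
\epsilon_h=\sup|\hat w_h-\hat w|,\qquad\Phi_h=\hat w_h+\epsilon_h+\omega .
\]
Then $\epsilon_h\to0$, each $\Phi_h$ has bounded Hessian, and $(\Phi_h)_{yy}\le C$. Call a $\K$-subsolution $v$ on $\R^3$ \emph{admissible} if $v\le\Phi_h$ and $\delta_h^2v\ge0$. Let $W_h$ be the supremum of all admissible functions. It is itself admissible, and
\begin{equation}\label{eq:sandwich}
\hat w\le W_h\le\hat w+\omega+2\epsilon_h .
\end{equation}

\emph{Regularity and (1).} We use the classical translation argument for envelopes (cf.\ \cite{BT}). For $a\in\R^3$, let $m(a)=\sup\,(\Phi_h(\cdot+a)+\Phi_h(\cdot-a)-2\Phi_h)$. The function $\frac12(W_h(\cdot+a)+W_h(\cdot-a)-m(a))$ is admissible. Hence
\[
W_h(\cdot+a)+W_h(\cdot-a)-2W_h\le m(a).
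\]
So $W_h$ is semi-concave as well as semi-convex, and thus $C^{1,1}$. Taking $a=he_3$ gives (1).

\emph{Proof of (2).} By \eqref{eq:sandwich} and uniform semi-convexity, the family $W_h$ is precompact for locally uniform convergence. Any limit $W_0$ as $h\to0$ is a $\K$-subsolution that is convex in $y$. It satisfies $W_0\ge w$ on $\overline{B_r}$, with equality on $\partial B_r$. Let $\varphi$ be the mollification of $W_0$ at scale $\eta$, plus $\eta|z|^2$. Then $G(D^2\varphi)>\bar\Theta$ and $\varphi_{yy}>0$. By Lemma \ref{lem:touch}(2), the minimum of $w-\varphi$ on $\overline{B_r}$ is attained on the boundary. Letting $\eta\to0$ gives $W_0\le w$ in $B_r$.

\emph{Proof of (3).} By (2), $W_h<\Phi_h$ on $\overline{B_{r/2}}$ for small $h$. Suppose that $W_h$ is twice differentiable at $z_0\in B_{r/2}$, with $\delta_h^2W_h(z_0)>0$ and $G(D^2W_h(z_0))>\bar\Theta$. Let $q_0$ be its second order Taylor polynomial there. Fix a small $\eta>0$, and on $B_\rho(z_0)$ replace $W_h$ by
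\[
\max\big(W_h,\ q_0-\eta|z-z_0|^2+\eta\rho^2/2\big).
\]
For small $\rho$ this gives a $\K$-subsolution below $\Phi_h$ that exceeds $W_h$ at $z_0$. The modification can decrease $\delta_h^2W_h$ only at points of $B_\rho(z_0)$, and by at most $2\eta\rho^2$. So the new function is admissible when $\rho$ is small, a contradiction.
\end{proof}

Next we pass to the polynomial form of the equation. With $M=\Lambda N\Lambda+\hat B$, let
\begin{equation}\label{eq:P}
P(N)=\operatorname{Im}\big(e^{-i\bar\Theta}\det(I+iM)\big)=\sqrt{\det(I+M^2)}\,\sin\big(G(N)-\bar\Theta\big).
\end{equation}
On $\K$ we have $0\le G-\bar\Theta<3\pi/2-\bar\Theta<\pi$. So $P\ge0$ on $\K$ and $P=0$ on $\partial\K$. Since $\K$ is convex,
\begin{equation}\label{eq:support}
DP(N)\cdot(N'-N)\ge0\qquad\text{for }N\in\partial\K,\ N'\in\K .
\end{equation}
The polynomial $P$ is a linear combination of minors of $N$. Thus it has degree at most three, and the matrix field $DP(D^2v)$ is divergence free for every $v\in C^{1,1}$.

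\begin{lemma}\label{lem:key}
$\displaystyle\int_{B_{r/8}}P(D^2W_h)\,\dd z\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Write $N=D^2W_h$ and $\mathcal E=DP(N)\cdot\delta_h^2N$. The Hessian of a $C^{1,1}$ function vanishes almost everywhere on its zero set. So at almost every point of $B_{r/2}$ one of the following holds:
\begin{enumerate}
\item[(a)] $\delta_h^2W_h=0$ and $\delta_h^2N=0$;
\item[(b)] $\delta_h^2W_h>0$ and $N\in\partial\K$.
\end{enumerate}
In case (a), $\mathcal E=0$. In case (b), $\mathcal E$ is the sum of the two terms $DP(N)\cdot(N(\cdot\pm he_3)-N)$, each nonnegative by \eqref{eq:support}.

The convex functions $W_h+(C_0+1)|z|^2/2$ are uniformly bounded in $B_r$, so their gradients are uniformly bounded in $B_{r/2}$. Hence $\int_{B_{r/2}}\det(N+(C_0+1)I)\le C$. This determinant dominates all minors of $N$ up to a constant, so $\int_{B_{r/2}}|DP(N)|\le C$. Take $0\le\phi\in C_c^\infty(B_{r/2})$ with $\phi=1$ on $B_{r/4}$. Two integrations by parts and Lemma \ref{lem:env}(1) give
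\begin{equation}\label{eq:energy}
\int_{B_{r/4}}\mathcal E\le\int\phi\,\mathcal E=\int\delta_h^2W_h\;DP(N)\cdot D^2\phi\le Ch^2 .
\end{equation}

Fix $0<\ell<r/16$. Consider a vertical lattice $z_j=z+jhe_3$, $j\in\mathbb Z$, and write $N_j=N(z_j)$. If $h$ is small, $W_h(z_j)$ cannot be affine in $j$ along a string of consecutive lattice points of length at least $\ell$ in $B_{r/2}$. Otherwise, by Lemma \ref{lem:env}(2) and compactness, $w$ would be affine on a vertical segment.

For almost every lattice, (a) or (b) holds at all of its points in $B_{r/2}$. Suppose $z_j\in B_{r/8}$ and $P(N_j)>0$. Then $z_j$ is of type (a). Let $j_0<j<j_1$ be the nearest indices of type (b), and let $m=j_1-j_0$. By the previous paragraph these indices exist, $mh<\ell$, and $z_{j_0},z_{j_1}\in B_{r/4}$. The matrices $N_{j_0},\dots,N_{j_1}$ are equally spaced on a chord of $\K$.

The polynomial $p(s)=P((1-s)N_{j_0}+sN_{j_1})$ has degree at most three and vanishes at $0$ and $1$. Therefore
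\[
p(s)=s(1-s)\big[(1-s)p'(0)-sp'(1)\big].
\]
Moreover
\[
0\le p'(0)=m\,DP(N_{j_0})\cdot(N_{j_0+1}-N_{j_0})\le m\,\mathcal E(z_{j_0}),
\]
and likewise $0\le-p'(1)\le m\,\mathcal E(z_{j_1})$. Hence
\[
\sum_{j_0<i<j_1}P(N_i)\le m^2\big(\mathcal E(z_{j_0})+\mathcal E(z_{j_1})\big)\le\frac{\ell^2}{h^2}\big(\mathcal E(z_{j_0})+\mathcal E(z_{j_1})\big).
\]
Each lattice point is an endpoint of at most two such strings. Sum over the strings, integrate over $z\in\R^2\times[0,h)$, and use \eqref{eq:energy}:
\[
\int_{B_{r/8}}P(N)\le\frac{2\ell^2}{h^2}\int_{B_{r/4}}\mathcal E\le C\ell^2 .
\]
The constant does not depend on $\ell$, and $\ell$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{eq:q} and Lemma \ref{lem:env}(2), for small $h$ and $|a|\le\kappa r/32$ the minimum of $W_h-q-a\cdot z$ over $\overline{B_{r/8}}$ is attained only in the interior. Let $Z_h$ be the set of all these minimum points. Then $D^2W_h\ge D^2q$ almost everywhere on $Z_h$, and the area formula gives
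\[
|B_{\kappa r/32}|\le\int_{Z_h}\det(D^2W_h-D^2q).
\]
On $Z_h$, the angle $G(D^2W_h)-\bar\Theta$ lies between $G(D^2q)-\bar\Theta>0$ and $3\pi/2-\bar\Theta<\pi$. So \eqref{eq:P} gives $\det(D^2W_h-D^2q)\le CP(D^2W_h)$ there. This contradicts Lemma \ref{lem:key}.
\end{proof}

\subsection{Semi-convex solutions}\label{sub:semi}
We now prove Theorem \ref{thm:defect}. This subsection does not use \eqref{eq:pc}. Choose $A>0$ so that $U=u+A|x|^2/2$ is uniformly convex. Shrink the ball slightly and set $U=+\infty$ outside its closure, so that the Legendre transform $U^*$ is $C^{1,1}$ on $\R^3$. The equation $F(D^2U-AI)=\Theta$ is invariant under rigid motions and addition of affine functions.

The graph $\Gamma$ is parametrized, and oriented, by
\[
p\longmapsto\big(DU^*(p),\ p-A\,DU^*(p)\big),\qquad p\in\partial U(B_1).
\]
Call such a point $p$ \emph{good} if $DU^*$ is differentiable there. Almost every point is good. If $H=D^2U^*(p)$ has eigenvalues $\mu_i\ge0$, the tangent plane has phase
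\[
\theta(p)=\sum_i\arctan(\mu_i^{-1}-A),\qquad\arctan(+\infty)=\pi/2 .
\]
A paraboloid with Hessian $(H+\epsilon I)^{-1}$ touches $U$ from below at $DU^*(p)$, so $\theta\le\Theta$ (see \cite{CSY}). If $H>0$, then $U$ is twice differentiable at that point and $\theta=\Theta$. Since $\Theta<\pi/2$, the kernel of $H$ has dimension at most one. Also $-\pi<\theta-\Theta\le0$ at all good points.

When $H$ has rank two, let $S(p)$ be the inverse of $H$ on its range. Then $\theta=\pi/2+F(S-AI)$. We shall use the function
\begin{equation}\label{eq:v}
v(\xi,y)=\min_t\big(U(\xi,t)-yt\big)=\max_{p'\in\R^2}\big(p'\cdot\xi-U^*(p',y)\big).
\end{equation}
It is convex in $\xi$ and concave in $y$. The minimizer is $t=-v_y$, and every maximizer satisfies $DU^*(p',y)=(\xi,t)$. Let $\mathcal J=(DU^*)^{-1}(J)$.

\begin{lemma}\label{lem:conc}
$\theta=\Theta$ almost everywhere outside $\mathcal J$.
\end{lemma}

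\begin{proof}
By the Lebesgue density theorem, it is enough to show that $\mathcal J$ has positive lower density at every good point where $\theta<\Theta$. Normalize so that this point is $0$ and
\[
U^*(p)=\tfrac12S^{-1}p'\cdot p'+o(|p|^2),\qquad F(S-AI)<\Theta-\pi/2 .
\]
For $|\xi|,|y|\le r$ and $r\to0$, the maximizers in \eqref{eq:v} satisfy $|p'|\le Cr$, and $v=\frac12S\xi\cdot\xi+o(r^2)$.

Fix a small $\delta>0$ and put $Q(\xi)=\frac12(S+\delta I)\xi\cdot\xi$. By eigenvalue interlacing and continuity, we can choose $\delta$ with the following property:
\begin{itemize}
\item[$(*)$] if a quadratic polynomial $\psi(\xi,t)$ equals $Q(\xi)$ plus an affine function on a plane $\{t=b\cdot\xi+\text{const}\}$ with $|b|\le\delta$, then $F(D^2\psi-AI)<\Theta$.
\end{itemize}
For $|a|\le\delta r/2$ and $|y|\le r$, define
\[
m(a,y)=\max_{|\xi|\le r}\big(v(\xi,y)-Q(\xi)+a\cdot\xi\big).
\]
The maximizers satisfy $\xi=a/\delta+o(r)$, so they are interior. Let $Z$ be the compact set of pairs $(\xi,y)$ such that $\xi$ is a maximizer for some $a$. Since $D_\xi^2(v-Q)\ge-CI$, the measure estimate in Jensen's lemma \cite[proof of Lemma A.3]{CIL} shows that each horizontal slice of $Z$ has area at least $cr^2$. By Fubini's theorem there is $c_1>0$ with the following property. For all $\xi_0$ in a set of area at least $c_1r^2$, the set $Z$ contains two points $(\xi_0,y_1)$, $(\xi_0,y_2)$ with $y_2-y_1\ge c_1r$.

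We claim that $v(\xi_0,\cdot)$ is then affine on $[y_1,y_2]$, provided $r$ is small. Let $a(y)$ be the affine interpolation of the two corresponding values of $a$. Both values equal $\delta\xi_0+o(r)$, so the slope $b=a'$ satisfies $|b|\le\delta$. The concave function
\[
y\longmapsto v(\xi_0,y)-Q(\xi_0)+a(y)\cdot\xi_0
\]
lies below $\mu(y):=m(a(y),y)$ and agrees with it at $y_1$ and $y_2$. So it suffices to show that $\mu$ is convex on $[y_1,y_2]$.

If it is not, there are $y_0\in(y_1,y_2)$, $l\in\R$ and $\epsilon>0$ such that $\mu(y_0+\eta)\le\mu(y_0)+l\eta-\epsilon\eta^2$ for small $\eta$. Thus
\[
v(\xi,y_0+\eta)\le Q(\xi)-a(y_0)\cdot\xi+\mu(y_0)+(l-b\cdot\xi)\eta-\epsilon\eta^2,
\]
with equality at $(\xi_*,y_0)$, where $\xi_*$ is a maximizer for $\mu(y_0)$. Now use $U=\sup_y(v+yt)$ and argue as in Lemma \ref{lem:touch}(2). The polynomial
\[
Q(\xi)-a(y_0)\cdot\xi+\mu(y_0)+y_0t+\frac{(t-b\cdot\xi+l)^2}{4\epsilon}
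\]
touches $U$ from above at the interior point $(\xi_*,-v_y(\xi_*,y_0))$. This contradicts $(*)$, and the claim follows.

For $y\in(y_1,y_2)$ the minimizer $t=-v_y(\xi_0,y)$ is therefore constant, so $(\xi_0,t)\in J$. Consequently the image of $\mathcal J\cap B_{Cr}$ under the Lipschitz map $p\mapsto(D_{p'}U^*(p),p_3)$ has measure at least $c_1^2r^3$. This gives the density bound.
\end{proof}

We apply the coarea formula \cite[3.2.22]{Fed} to $DU^*:\mathcal J\to J$. First, for $\HH^2$-almost every $x\in J$, $\HH^1$-almost every point of $\partial U(x)$ is good. The directions of $\partial U(x)$ lie in the kernel of $H$ at these points, so $\partial U(x)$ is a segment. Second, at a good point of $\mathcal J$ the coarea factor is $\det S^{-1}$, and the pullback of $\dd\zeta$ is $i\det S^{-1}\det(I+i(S-AI))\,\dd p$. Together with Lemma \ref{lem:conc}, this gives
\begin{equation}\label{eq:coarea}
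\int_{\Gamma\cap(E\times\R^3)}\operatorname{Im}(e^{-i\Theta}\dd\zeta)=\int_{J\cap E}\int_{\partial U(x)}\mathcal R(S(p))\,\dd\HH^1(p)\,\dd\HH^2(x),
\end{equation}
where
\[
\mathcal R(S)=\cos\Theta\,\big(1-\det(S-AI)\big)+\sin\Theta\,\operatorname{tr}(S-AI).
\]
Note that $\mathcal R(S)$ is a positive multiple of $\sin(\pi/2+F(S-AI)-\Theta)$.

\begin{lemma}\label{lem:fiber}
For $\HH^2$-almost every $x\in J$, parametrize $\partial U(x)$ by arc length $y\in[0,L]$. Then $\mathcal R(S)=\cos\Theta\;K(x)\,y(L-y)$ for almost every $y$.
\end{lemma}

\begin{proof}
We may assume that almost every point of $\partial U(x)$ is good. By the theorems of Alberti and Lusin, we may also assume that $x$ is a density point, within a $C^2$ surface $\Sigma$, of a compact set $J_0\subset J\cap\Sigma$ on which $\partial U$ is a continuously varying segment. Normalize so that $x=0$, $U(0)=0$ and $\partial U(0)=[0,Le_3]$.

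Let $x_j\in J_0\setminus\{0\}$ tend to $0$. We have $(p_j-p)\cdot x_j\ge0$ for all $p_j\in\partial U(x_j)$ and $p\in\partial U(0)$. Choosing opposite endpoints gives $e_3\cdot x_j=o(|x_j|)$. So $\Sigma$ is locally a graph $t=f(\xi)$ with $Df(0)=0$, and $K(0)=\det D^2f(0)$.

If $y\in(0,L)$ and $ye_3$ is good, then \eqref{eq:v} gives
\begin{equation}\label{eq:exp}
v(\xi,y)=\tfrac12S(y)\xi\cdot\xi+o(|\xi|^2).
\end{equation}
On the other hand, if $(\xi,f(\xi))\in J_0$ is close to $0$, its subdifferential contains a point with third coordinate $y$. Then $v(\xi,y)=U(\xi,f(\xi))-yf(\xi)$. These $\xi$ have density one at the origin. Comparing two values of $y$, we obtain
\[
S(y)=S_0-yD^2f(0)
\]
for a fixed matrix $S_0$. We use this formula to define $S(y)$ on all of $[0,L]$. Then $\mathcal R(S(y))$ is a polynomial of degree at most two, in which the coefficient of $y^2$ is $-K(0)\cos\Theta$. It remains to show that
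\begin{equation}\label{eq:ends}
F(S(y)-AI)=\Theta-\pi/2\qquad\text{for }y=0,L .
\end{equation}
The inequality $\le$ follows from $\theta\le\Theta$ by continuity.

For the reverse inequality, put $f_0(\xi)=\frac12D^2f(0)\xi\cdot\xi$ and $U_r(\xi,s)=r^{-2}U(r\xi,r^2s)$. We claim that, locally uniformly as $r\to0$,
\begin{equation}\label{eq:blow}
U_r(\xi,s)\to\tfrac12S_0\xi\cdot\xi+L\,(s-f_0(\xi))_+ .
\end{equation}
The function corresponding to $U_r$ in \eqref{eq:v} is $v_r(\xi,y)=r^{-2}v(r\xi,y)$. By \eqref{eq:exp} and concavity in $y$, we have $v_r\to\frac12S_0\xi\cdot\xi-yf_0$ and $\partial_yv_r\to-f_0$, locally uniformly on $\R^2\times(0,L)$. The inequality $U_r\ge v_r+ys$ gives the lower bound in \eqref{eq:blow}. At the point $s_r=-\partial_yv_r(\xi,L/2)$, which tends to $f_0(\xi)$, we have
\[
U_r(\xi,s_r)=v_r(\xi,L/2)+Ls_r/2\to\tfrac12S_0\xi\cdot\xi .
\]
Finally $-o(1)\le\partial_sU_r\le L+o(1)$, by upper semicontinuity of $\partial U$. This gives the upper bound.

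Near $(\xi,s)=(0,1)$, the limit in \eqref{eq:blow} is $\frac12S(L)\xi\cdot\xi+Ls$. So for fixed $\epsilon>0$ and small $r$, the function
\[
U_r-\tfrac12(S(L)+\epsilon I)\xi\cdot\xi-Ls-(s-1)^2
\]
has a local maximum. Hence $U$ is touched from above by a paraboloid with Hessian $(S(L)+\epsilon I)\oplus2r^{-2}$. The equation gives $F(S(L)+\epsilon I-AI)\ge\Theta-\pi/2$, and we let $\epsilon\to0$. The same argument near $(0,-1)$ applies to $S(0)$. This proves \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Since $\int_0^Ly(L-y)\,\dd y=L^3/6$, formula \eqref{eq:defect} follows from \eqref{eq:coarea} and Lemma \ref{lem:fiber}. We have $\mathcal R(S)\le0$ at good points, so $K\le0$. If $K=0$ almost everywhere, then $\theta=\Theta$ almost everywhere, because $-\pi<\theta-\Theta\le0$. In that case $\Gamma$ is calibrated. Its Lewy--Yuan rotation is the gradient graph of a $C^{1,1}$ solution in dimension three, and such solutions are smooth \cite[Proposition 4.1]{Fan}.
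\end{proof}

\section{Proof of Theorem \ref{thm:3D} and Theorem \ref{thm:nD}}\label{sec:proofs}

We return to the notation of Section \ref{sec:pre}.

\subsection{Smoothness of the gradient graph}

\begin{proof}[Proof of the first part of Theorem \ref{thm:3D}]
Since $g$ is differentiable in $t$, we have $y=g_t(\xi,T(\xi,y))$ on $\Omega$. Hence $T=w_y$ is injective in $y$, and $w$ is strictly convex in $y$ on $\Omega$. By Proposition \ref{prop:main} and Theorem \ref{thm:super}, $w$ is real analytic in $\Omega$.

The maximizer $y=g_t(\xi,t)$ in \eqref{eq:dual} is unique. It is continuous in $(\xi,t)$, because $g$ is continuous and is convex and differentiable in $t$. So near any point of $\mathcal C$, the function $g$ is the maximum of a compact smooth family of functions, with a unique maximizer. Therefore $g$ is locally semi-convex and $C^1$, with $Dg=(-D_\xi w,y)$.

It follows that the isometry \eqref{eq:iso} maps the gradient graph $\Gamma$ of $u$ over $\mathcal C$ onto the gradient graph of $V$ over $\Lambda^{-1}\Omega$. Thus $\Gamma$ is a real analytic Lagrangian submanifold on which $\operatorname{Im}(e^{-i\Theta}\dd\zeta)$ vanishes. The cylinder was arbitrary, so $\operatorname{Re}(e^{-i\Theta}\dd\zeta)$ orients and calibrates the whole graph. By \cite{HL}, the graph is area-minimizing.

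Finally, $u$ is analytic at the points corresponding to $\{w_{yy}>0\}$. The set $\{w_{yy}=0\}$ has measure zero, by analyticity and strict convexity. Stokes' theorem on $\Gamma$ therefore gives $\int u_i\phi_j\,\dd x=-\int u_{ij}\phi\,\dd x$ for test functions $\phi$, where the last integral is over the regular set. There $|u_{ij}|\,\dd x$ is bounded by the area element of $\Gamma$. Hence $u\in W^{2,1}_{\rm loc}$.
\end{proof}

\subsection{Smoothness of the potential}
The second part of Theorem \ref{thm:3D} is the case $n=3$, $k=1$ of Theorem \ref{thm:nD}.

\begin{proof}[Proof of Theorem \ref{thm:nD}]
We may assume $\alpha<1$, so that $\gamma=1+1/\alpha$ lies in $(2,4)$. Let $(\xi,y)\in\Omega$ and $t=T(\xi,y)$. For small $s\in\R^k$ we have $g(\xi,t+s)\le g(\xi,t)+y\cdot s+C|s|^{1+\alpha}$. Hence
\[
w(\xi,y+\eta)\ge w(\xi,y)+\eta\cdot t+\eta\cdot s-C|s|^{1+\alpha}.
\]
Take $s$ to be a small multiple of $|\eta|^{1/\alpha-1}\eta$. For small $\eta$, locally uniformly in $\Omega$, we get
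\begin{equation}\label{eq:growth}
w(\xi,y+\eta)+w(\xi,y-\eta)-2w(\xi,y)\ge c|\eta|^\gamma .
\end{equation}

\emph{Step 1: $w$ is a solution.} If not, we can arrange \eqref{eq:q}, now in $\R^n$. Mollify $w$ in $y$ alone, at scale $h$, with an even kernel that is at least $ch^{-k}$ on $\{|y|\le h/2\}$. By \eqref{eq:dual}, this changes $w$ by at most $Ch^2$.

Let $e\in\R^k$ be a unit vector. By \eqref{eq:growth}, the integral of $w_{ee}\ge0$ over any segment of length $h/2$ parallel to $e$ is at least $ch^{\gamma-1}$. Integrating over parallel segments shows that the mollified function has $y$-Hessian at least $ch^{\gamma-2}I$. Now mollify in all variables, at a much smaller scale. We obtain smooth functions $w_h$ on $\overline{B_r}$ with
\[
D^2w_h\in\K,\qquad|w_h-w|\le Ch^2,\qquad D_y^2w_h\ge ch^{\gamma-2}I .
\]

Let $\sigma=c'h^{\gamma-2}$ and $\varphi=(1-\sigma)w_h+\sigma q$. If $c'>0$ is small, then $D_y^2\varphi>0$. Since $\K$ is convex and $D^2q$ is an interior point, $G(D^2\varphi)>\bar\Theta$. On the other hand,
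\[
(w-\varphi)(0)\le Ch^2,\qquad w-\varphi\ge c'\kappa r^2h^{\gamma-2}-Ch^2\quad\text{on }\partial B_r .
\]
As $\gamma-2<2$, the function $w-\varphi$ has an interior minimum for small $h$. This contradicts Lemma \ref{lem:touch}(2). By Theorem \ref{thm:super}, $w$ is real analytic in $\Omega$.

\emph{Step 2: $D_y^2w>0$.} This is the argument of \cite[Theorem 4.1]{BS}; see also \cite[Lemma 4.2]{Fan}. If $w_{ee}$ vanished at a point, it would vanish there to second order, being smooth and nonnegative. The left side of \eqref{eq:growth} would then be $O(|\eta|^4)$ for $\eta$ parallel to $e$. This is impossible since $\gamma<4$.

The map $(\xi,y)\mapsto(\xi,D_yw)$ is thus an analytic local diffeomorphism of $\Omega$ onto $\mathcal C$. Since $g(\xi,D_yw)=y\cdot D_yw-w$, the functions $g$ and $u$ are real analytic.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

The next examples are those of \cite{NV,WY13}, with the tangent plane at the singular point chosen to suit \eqref{eq:pc}. We include the short construction.

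\begin{proposition}\label{prop:sharp}
Let $1\le k\le n-2$ and $F(B)<\Theta+(n-k-2)\pi/2$. There is a $C^1$ viscosity solution $u$ of \eqref{eq:sl} near $0\in\R^n$, analytic away from $0$, such that:
\begin{enumerate}
\item $B\le D_t^2u\le CI$, where $t=(x_1,\dots,x_k)$;
\item $u$ is uniformly $C^{1,1/3}$ in $x_n$, and $u_{nn}(x)\to+\infty$ as $x\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=\operatorname{diag}(\tan\beta_j)$. We have $F(B)-(n-k-2)\pi/2<\Theta<(n-2)\pi/2$. So there are $\theta_1,\dots,\theta_{n-2}\in(-\pi/2,\pi/2)$ with sum $\Theta$ and with $\theta_j>\beta_j$ for $j\le k$. Decrease $\theta_1$ by a small $\epsilon>0$, and put $\theta_{n-1}=-\pi/2+\epsilon$ and $\lambda_i=\tan\theta_i$. Then $\sum_{i<n}\theta_i=\Theta-\pi/2$ and $\lambda_1+\lambda_{n-1}<0$.

Write $z=(x',y)$ with $x'\in\R^{n-1}$. By the Cauchy--Kovalevskaya theorem, there is an analytic solution of $F(D^2v)=\Theta-\pi/2$ near $0$ with
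\[
v=\frac12\sum_{i=2}^{n-1}(\lambda_i-\delta y^2)x_i^2-\frac{\delta}{12}y^4,\qquad v_1=x_{n-1}y\qquad\text{on }\{x_1=0\}.
\]
We have $D^2v(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1},0)$. By the data and the once differentiated equation, the only nonzero entries of $D^2v_y(0)$ are those in positions $(1,n-1)$ and $(n-1,1)$, and they equal $1$.

Let $\tau=v_{yy}$. Then $\tau(0)=0$ and $D\tau(0)=0$. The matrix $D^2\tau(0)$ is diagonal, and all its diagonal entries except the first equal $-2\delta$. Differentiating the equation twice in $y$ gives
\[
\cos^2\theta_1\;\tau_{11}(0)=2(\lambda_1+\lambda_{n-1})\cos^2\theta_1\cos^2\theta_{n-1}+O(\delta).
\]
So for small $\delta>0$ we have $\tau\le-c|z|^2$ near $0$.

Fix a small $r>0$, and define $u(x)=\max_{|y|\le r}(v(x',y)+yx_n)$ for $x$ near $0$. The maximizer is interior and unique, and it is determined by $x_n=-v_y(x',y)$. Thus $u\in C^1$, $u_n=y$, and $u$ is analytic away from $0$. Replacing $v$ by $v-\eta y^2$ gives smooth functions that converge uniformly to $u$ as $\eta\to0$. By \eqref{eq:phase} with $k=1$ and $B=0$, their phases converge uniformly to $\Theta$. So $u$ is a viscosity solution.

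Away from the origin,
\[
u_{nn}=-\frac1\tau,\qquad D^2_{x'}u=D^2_{x'}v-\frac{D_{x'}v_y\otimes D_{x'}v_y}{\tau}.
\]
Since $|D_{x'}v_y|\le C|z|$, we get $D^2_{x'}v\le D^2_{x'}u\le CI$, which gives (1). The bound on $\tau$ also gives $|v_y(x',y)-v_y(x',\tilde y)|\ge c|y-\tilde y|^3$, and (2) follows.
\end{proof}

Finally, we check that Theorem \ref{thm:3D} applies at all the singularities allowed by Fan's theorem.

\begin{proposition}\label{prop:converse}
Let $u$ be a semi-convex $W^{2,1}$ viscosity solution on $B_1\subset\R^3$ that is not smooth near $x_0$. There is a unit vector $e$ such that, for every $b\in\R$, the solution is $C^1$ and satisfies $u_{ee}\ge b$ in some neighborhood of $x_0$.
\end{proposition}

\begin{proof}
Let $U$ be as in Section \ref{sub:semi}. By \cite[Section 4.1]{Fan}, $U^*$ is smooth on the open set $\partial U(B_1)$. It solves an analytic elliptic equation there, so it is analytic. Each $\partial U(x)$ is a compact convex subset of this open set on which $DU^*$ is constant. By analytic continuation along lines, it is a single point. So $u\in C^1$.

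The matrix $D^2U^*(DU(x_0))$ has a unit null vector $e$, since otherwise $u$ would be smooth near $x_0$. Given $\eta>0$, we have $U^*_{ee}\le\eta$ near $DU(x_0)$. For positive definite $H$, the Cauchy--Schwarz inequality gives $(H^{-1}e\cdot e)(He\cdot e)\ge1$. Hence $U_{ee}\ge1/\eta$ almost everywhere near $x_0$. Since $U$ is convex, the same holds in the sense of distributions.
\end{proof}

\end{document}
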